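\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bg}{{\bar g}}
\newcommand{\bh}{{\bar h}}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\bk}{{\bar k}}
\newcommand{\bl}{{\bar l}}

\title{An elementary proof of the centralizer construction\\
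of the queer Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\q_N$ be the queer Lie superalgebra, and let $\A_N^M$ be the algebra of
$\q_M$-invariants in $\Un(\q_{N+M})$. Nazarov and Sergeev proved that the
inverse limit of the algebras $\A_N^M$ is the tensor product of a polynomial
algebra and an algebra anti-isomorphic to the Yangian of $\q_N$. We give a
direct proof of their theorem. For $M\ge n$ we show that an invariant of
degree $n$ in the symmetric algebra is determined by its coefficients at
certain monomials, whose graphs consist of paths and of cycles of odd length.
These coefficients yield both the generators of the limit and their
independence. No double centralizer theorem and no theory of semisimple
superalgebras is used. We also deduce the generators of $\A_N^M$ for every $M$.
\end{abstract}

%=====================================================================
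\section{Main results}

We work over $\CC$. Brackets, centralizers, tensor products and
anti-homomorphisms are all understood in the $\ZZ_2$-graded sense. For a
non-zero integer $i$ let $\bi$ be $0$ or $1$ according as $i$ is positive or
negative. The Lie superalgebra $\gl_{K|K}$ has a basis of matrix units $E_{ij}$
of parity $\bi+\bj$, where $i,j=\pm1,\dots,\pm K$. Its \emph{queer} subalgebra
$\q_K$ is the span of the elements
\[
F_{ij}=E_{ij}+E_{-i,-j}=F_{-i,-j}\,.
\]
We write $\Un^n(\q_K)$ for the terms of the standard filtration of the
enveloping algebra $\Un(\q_K)$. Following \cite{S}, for $n\ge1$ we take in
$\Un(\q_K)$ the sums
\begin{equation}\label{def}
F^{(n)}_{ij|K}=\sum_{k_1,\dots,k_{n-1}}(-1)^{\bk_1+\dots+\bk_{n-1}}
F_{ik_1}F_{k_1k_2}\cdots F_{k_{n-1}j}\,,
\qquad
C^{(n)}_K=\sum_k F^{(n)}_{kk|K}\,,
\end{equation}
with all indices ranging over $\pm1,\dots,\pm K$. The label $K$ is dropped when
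it is fixed. Throughout, $F^{(0)}_{ij}$ denotes the scalar
$(-1)^{\bi}\delta_{ij}$, and we abbreviate
\begin{equation}\label{R}
R^{mn}_{ijkl}=(-1)^{\bj\bk+\bj\bl+\bk\bl}\sum_{r=0}^{m-1}
\bigl(F^{(m+n-1-r)}_{il}F^{(r)}_{kj}-F^{(r)}_{il}F^{(m+n-1-r)}_{kj}\bigr).
\end{equation}

Now let $K=N+M$ with $N,M\ge0$. The elements $F_{ij}$ with $|i|,|j|>N$ span a
copy of $\q_M$. Let $\A_N^M$ be its centralizer in $\Un(\q_K)$. The next
proposition is a short calculation, carried out in Section~3.

\begin{proposition}\label{rel}
For all $m,n\ge1$ the following relations hold in $\Un(\q_K)$:
\begin{align}
F^{(n)}_{-i,-j}&=(-1)^{n-1}F^{(n)}_{ij},\label{sym}\\
[F^{(m)}_{ij},F^{(n)}_{kl}]&=R^{mn}_{ijkl}+(-1)^{n-1}R^{mn}_{i,j,-k,-l}\,.
\label{com}
\end{align}
The elements $C^{(n)}_K$ are central, and $F^{(n)}_{ij|K}\in\A_N^M$ whenever
$|i|,|j|\le N$.
\end{proposition}

Fix a linear order on the set of symbols
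\begin{equation}\label{symb}
C^{(r)}\quad(r=1,3,\dots),\qquad
F^{(r)}_{ij}\quad(r=1,2,\dots;\ \ 1\le i\le N;\ \ 1\le|j|\le N).
\end{equation}
The \emph{weight} of a symbol is $r$. The symbols $F^{(r)}_{ij}$ with $j<0$ are
odd, and the others are even. By a \emph{word} we mean a weakly increasing
finite sequence $\tau$ of symbols in which no odd symbol is repeated. Let
$|\tau|$ be its total weight, and let $P_{\tau|K}\in\A_N^M$ be the
corresponding product of elements \eqref{def}. Everything else will follow from
the next theorem, proved in Section~2.

\begin{theorem}\label{basis}
If $M\ge n$, then the products $P_{\tau|K}$ with $|\tau|\le n$ form a basis of
$\A_N^M\cap\Un^n(\q_K)$.
\end{theorem}

To form the inverse limit we need the projections used in \cite{NS}. Let
$M\ge1$. Embed $\q_{K-1}$ in $\q_K$ as the span of the $F_{ij}$ with
$|i|,|j|<K$, and put $\I=\sum_jF_{Kj}\,\Un(\q_K)$.

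\begin{lemma}\label{proj}
Every $X\in\A_N^M$ is congruent modulo $\I$ to a unique element $\alpha_M(X)$
of $\Un(\q_{K-1})$. This defines a homomorphism
$\alpha_M:\A_N^M\to\A_N^{M-1}$ which respects the filtration and the parity.
\end{lemma}

\begin{proposition}\label{compat}
The homomorphism $\alpha_M$ takes $C^{(n)}_K$ to $C^{(n)}_{K-1}$. For
$|i|,|j|\le N$ it takes $F^{(n)}_{ij|K}$ to $F^{(n)}_{ij|K-1}$.
\end{proposition}

Let $\A_N$ be the inverse limit of the filtered algebras $\A_N^M$. It consists
of the sequences $(Z_M)_{M\ge0}$ of bounded filtration degree with
$Z_M\in\A_N^M$ and $\alpha_M(Z_M)=Z_{M-1}$. By Proposition~\ref{compat} it
contains the elements
\[
C^{(n)}=\bigl(C^{(n)}_{N+M}\bigr)_{M\ge0}
\quad\text{and}\quad
F^{(n)}_{ij}=\bigl(F^{(n)}_{ij|N+M}\bigr)_{M\ge0}
\quad\text{for}\quad |i|,|j|\le N.
\]
Our goal is the main theorem of Nazarov and Sergeev \cite[Theorem 1.5]{NS}.

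\begin{theorem}\label{main}
{\rm a)} The elements $C^{(1)},C^{(3)},\dots$ and the elements $F^{(n)}_{ij}$
with $n\ge1$ generate $\A_N$.

\noindent{\rm b)} The elements $C^{(1)},C^{(3)},\dots$ are central and
algebraically independent.

\noindent{\rm c)} A complete set of relations between these generators consists
of the centrality of $C^{(1)},C^{(3)},\dots$ and of the relations \eqref{sym},
\eqref{com} with $m,n\ge1$ and $i,j,k,l=\pm1,\dots,\pm N$.
\end{theorem}

In \cite{NS} the relation \eqref{com} is written in an expanded form, which we
recover in \eqref{long} below. The theorem gives
$\A_N=\CC[C^{(1)},C^{(3)},\dots]\otimes\B_N$, where $\B_N$ is the subalgebra
generated by the $F^{(n)}_{ij}$.

The \emph{Yangian} $\Y(\q_N)$ of \cite{N} has generators $T^{(n)}_{ij}$ of
parity $\bi+\bj$, where $n\ge1$ and $|i|,|j|\le N$. In terms of the series
$T_{ij}(u)=\delta_{ij}+\sum_{n\ge1}T^{(n)}_{ij}u^{-n}$, its defining relations
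are $T_{-i,-j}(u)=T_{ij}(-u)$ and
\begin{equation}\label{yang}
\begin{split}
(-1)^{\bi\bk+\bi\bl+\bk\bl}\,[T_{ij}(u),T_{kl}(v)]
={}&\frac{T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u)}{u-v}\\
&-(-1)^{\bk+\bl}\,
\frac{T_{-k,j}(u)T_{-i,l}(v)-T_{k,-j}(v)T_{i,-l}(u)}{u+v}\,.
\end{split}
\end{equation}

\begin{proposition}\label{anti}
There is an anti-isomorphism $\omega:\B_N\to\Y(\q_N)$ such that
$\omega(F^{(n)}_{ij})=(-1)^{\bi}\,T^{(n)}_{ji}$.
\end{proposition}

Statements \ref{proj}--\ref{anti} are proved in Section~3. They require no
information about $\A_N^M$ in degrees greater than $M$. That information,
which is \cite[Theorem 1.2]{NS}, can be recovered afterwards. We do so in
Section~4, on which the earlier sections do not depend.

\begin{theorem}\label{finite}
For every $M\ge0$ the products $P_{\tau|N+M}$ span $\A_N^M$. Consequently all
the maps $\alpha_M$ are surjective, and $C^{(1)}_M,C^{(3)}_M,\dots$ generate
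the centre of $\Un(\q_M)$.
\end{theorem}

We close this section with some history. The centralizer construction was
found by G.~Olshanski for $\gl_N$; see \cite{O1}. The elements \eqref{def} are
due to A.~Sergeev \cite{S}, and the algebra $\Y(\q_N)$ to M.~Nazarov; see
\cite{N}. Apart from the explicit range $M\ge n$ in Theorem~\ref{basis}, the
results above are all contained in \cite{NS}, which has the only earlier proof
of Theorem~\ref{main} known to us. That proof first finds the invariants for
every $M$. It does so by means of semisimple superalgebras and their crossed
products, a graded double centralizer theorem, a duality of Schur--Weyl type,
and a computation of the image of the commutant in the symmetric algebra.
Independence is then obtained from a separate specialization. The more recent
treatment of the centre in \cite{LW} also rests on duality. Here these steps are
replaced by Lemmas \ref{standard} and \ref{triangular}, which only compare
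coefficients of monomials. We quote just two facts: the
Poincar\'e--Birkhoff--Witt theorem for Lie superalgebras
\cite[Theorem 5.15]{MM}, and the fact that a vector of a finite-dimensional
$GL_M$-module is fixed if it is killed by $\gl_M$.

Several ideas below are borrowed. The passage to the symmetric algebra and the
projection of Harish-Chandra type come from \cite{O1,NS}. Our proofs of
Lemma~\ref{proj} and Propositions \ref{compat}, \ref{anti} are condensed forms
of those in \cite{NS}. The first step of Lemma~\ref{standard} is classical
polarization. Labelling matrix invariants by paths and cycles is also classical;
for its use in centralizer constructions see \cite{O2,U}. Our rules for moving
parities and discarding cycles are counterparts, for coefficients, of the
calculation at the end of \cite[Section 2]{NS} and of the diagrammatic rules in
\cite{BCK}. The use of disjoint sets of indices to prove independence occurs in
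\cite[Subsection 2.11]{MO} and \cite[Proposition 3.2]{NS}. Section~4 combines
the maps between tensors and polynomials from \cite[Section 2]{NS} with the
familiar device of lowering the rank by an idempotent; compare
\cite[Chapter 6]{G}.

%=====================================================================
\section{Proof of Theorem \ref{basis}}

The graded algebra associated with $\Un(\q_K)$ is the symmetric algebra
$\Sy(\q_K)$. It is the free supercommutative algebra on the even variables
$x_{ab}=F_{ab}$ and the odd variables $\xi_{ab}=F_{a,-b}$, where
$a,b=1,\dots,K$. Its \emph{monomials} are the non-zero products of variables.
Taken up to sign, they form a basis. A monomial \emph{occurs} in $f$ if its
coefficient in $f$ is not zero.

We draw a monomial as a graph on the vertices $1,\dots,K$, with an even arrow
$a\to b$ for each factor $x_{ab}$ and an odd arrow $a\to b$ for each factor
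$\xi_{ab}$. The vertices $a>N$ are called \emph{inner}. The \emph{height} of a
monomial is the number of inner vertices met by its arrows.

The adjoint action of $\q_M$ on $\Sy(\q_K)$ is by superderivations, and we need
two instances of it. First, if $y$ stands for either $x$ or $\xi$, then
\begin{equation}\label{even}
\ad x_{ba}:\ y_{cd}\mapsto\delta_{ac}\,y_{bd}-\delta_{bd}\,y_{ca}\,.
\end{equation}
So $\ad x_{ba}$ moves the tail of an arrow from $a$ to $b$, or the head of an
arrow from $b$ to $a$. For inner $a,b$ these operators come from the action of
$GL_M$ by conjugation. Hence every $\q_M$-invariant is fixed by all
permutations of the inner vertices. Second, take numbers $\ep_1,\dots,\ep_K$
with $\ep_a=0$ for $a\le N$. The operator $D_\ep=\sum_a\ep_a\ad\xi_{aa}$ kills
every $\q_M$-invariant, and
\begin{equation}\label{odd}
D_\ep\,x_{ab}=(\ep_a-\ep_b)\,\xi_{ab}\,,\qquad
D_\ep\,\xi_{ab}=(\ep_a+\ep_b)\,x_{ab}\,.
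\end{equation}
So $D_\ep$ switches the parity of one arrow at a time, and moves no arrows.

Call a monomial \emph{simple} if each inner vertex that it meets is the head of
exactly one arrow and the tail of exactly one arrow. The arrows then split
uniquely into \emph{paths} and \emph{cycles}. A path has its two ends, possibly
equal, in $\{1,\dots,N\}$, and its other vertices, if any, are inner. A cycle
has only inner vertices, and may be a loop. Call a simple monomial
\emph{standard} if
\begin{itemize}
\item[(i)] in every path all arrows, except possibly the last, are even;
\item[(ii)] every cycle has odd length, and all its arrows are even;
\item[(iii)] no two paths with odd last arrows have the same start, end and
length.
\end{itemize}

\begin{lemma}\label{standard}
If $M\ge n$, then a standard monomial occurs in every non-zero
$\q_M$-invariant $f\in\Sy^n(\q_K)$.
\end{lemma}

\begin{proof}
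\emph{Step 1: a simple monomial occurs.}
Let $\mu$ have the greatest height among the monomials occurring in $f$. For
inner $a$ we have $\ad x_{aa}(f)=0$, so $\mu$ has equally many heads and tails
at $a$. Suppose that it has at least two tails at some inner vertex $a$. As
there are only $n\le M$ tails, some inner vertex $b$ is not met by $\mu$. Let
$\mu'$ be obtained from $\mu$ by moving one tail from $a$ to $b$.

Consider the coefficient of $\mu'$ in $\ad x_{ba}(f)=0$. By moving a tail,
$\mu'$ arises only from $\mu$. It does so with a non-zero coefficient, equal up
to sign to the exponent in $\mu$ of the variable that was changed. By moving a
head, $\mu'$ arises only from monomials with the same tails as $\mu'$. These
meet $b$ and all the inner vertices of $\mu$, including $a$. They are therefore
higher than $\mu$, and do not occur in $f$. This contradiction shows that $\mu$
is simple.

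\emph{Step 2: parities can be moved.}
Let $\mu$ be any simple monomial occurring in $f$, and let $b$ be an inner
vertex of $\mu$ which is not on a loop. Obtain $\mu'$ from $\mu$ by switching
the parity of the arrow entering $b$, and $\mu''$ by switching the parities of
both arrows at $b$. Take $\ep_a=\delta_{ab}$. By \eqref{odd}, exactly two
monomials contribute to the coefficient of $\mu'$ in $D_\ep f=0$. They are $\mu$
and $\mu''$, each with a factor $\pm1$. Hence $\mu''$ occurs in $f$ as well.

Use this move to push the odd arrows forward along each path and each cycle. We
arrive at a simple monomial $\mu$ which occurs in $f$, satisfies (i), and has at
most one odd arrow in each cycle. Let $z\ne0$ be its coefficient. We claim that
$\mu$ is standard.

\emph{Step 3: condition} (ii).
Take a cycle of $\mu$, say of length $r$, and let $\nu$ be the product of the
variables of $\mu$ outside it. Let $\gamma_0$ be this cycle with all arrows
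even. For $s=1,\dots,r$ let $\gamma_s$ be the same cycle with only the $s$th
arrow odd. We may assume that $\mu$ is $\gamma_0\nu$ or $\gamma_1\nu$.

Suppose that $\mu=\gamma_1\nu$. Rotating the vertices of the cycle shows that
$\gamma_1\nu,\dots,\gamma_r\nu$ all have the coefficient $z$ in $f$. Take
$\ep=1$ on the cycle and $\ep=0$ elsewhere. On the cycle, $D_\ep$ kills $x_{ab}$
and takes $\xi_{ab}$ to $2x_{ab}$. So the coefficient of $\gamma_0\nu$ in
$D_\ep f$ is $2rz\ne0$, which is impossible.

Suppose that $\mu=\gamma_0\nu$ and $r$ is even. Let $\ep$ alternate between $1$
and $-1$ along the cycle, and vanish elsewhere. On the cycle, $D_\ep$ now kills
$\xi_{ab}$ and takes $x_{ab}$ to $\pm2\xi_{ab}$. So the coefficient of
$\gamma_1\nu$ in $D_\ep f$ is $\pm2z\ne0$, which is again impossible.

\emph{Step 4: condition} (iii).
Suppose that two paths violate (iii). Their length exceeds $1$, because
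$\xi_{ab}^2=0$. The permutation which exchanges their inner vertices interchanges
two odd variables of $\mu$ and fixes its other odd variables. It takes $\mu$ to
$-\mu$ and fixes $f$. Hence $z=0$, a contradiction.
\end{proof}

A standard monomial of degree $n$ determines a word of weight $n$, its
\emph{type}. A cycle of length $r$ gives the symbol $C^{(r)}$. A path of length
$r$ from $a$ to $b$ gives $F^{(r)}_{ab}$ or $F^{(r)}_{a,-b}$ according as its
last arrow is even or odd. Two standard monomials of the same type differ only
by a sign and a permutation of the inner vertices. When $M\ge n$, there are
enough inner vertices for every word $\tau$ of weight $n$ to be the type of a
standard monomial. Choose one such monomial $\mu_\tau$, and let $h(\tau)$ be its
height.

Let $p_\tau\in\Sy^n(\q_K)$ be the image of $P_{\tau|K}$. It is a
$\q_M$-invariant by Proposition~\ref{rel}.

\begin{lemma}\label{triangular}
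Let $M\ge n$, and let $\sigma,\tau$ be words of weight $n$ with
$h(\sigma)\ge h(\tau)$. Then $\mu_\sigma$ occurs in $p_\tau$ if and only if
$\sigma=\tau$.
\end{lemma}

\begin{proof}
Expand $p_\tau$ by \eqref{def}. The variable $F_{kl}$ is an arrow $|k|\to|l|$,
which is even exactly when $k$ and $l$ have the same sign. A symbol
$F^{(r)}_{ij}$ of $\tau$ brings $r-1$ summation indices and a symbol $C^{(r)}$
brings $r$, so there are $h(\tau)$ of them in all. Hence a term can be equal to
$\pm\mu_\sigma$ only if the absolute values of its summation indices are inner
and pairwise distinct. Each symbol of $\tau$ then contributes one path or one
cycle of $\mu_\sigma$. By (i) the summation indices along a path are positive,
and by (ii) those along a cycle have a common sign. It follows that
$\sigma=\tau$.

Conversely, there are terms equal to $\pm\mu_\tau$, and they cannot cancel. In
each of them all the signs $(-1)^{\bk_1+\dots+\bk_{r-1}}$ from \eqref{def} are
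$1$; for a cycle this holds because $r$ is odd. Moreover the odd variables come
in the same order in all these terms, since the odd symbols of $\tau$ are
distinct and each must contribute its own path.
\end{proof}

Let $M\ge n$. By Lemma~\ref{standard} and the symmetry in the inner vertices, an
invariant in $\Sy^n(\q_K)$ is determined by its coefficients at the monomials
$\mu_\tau$. So the dimension of $\Sy^n(\q_K)^{\q_M}$ is at most the number of
words of weight $n$. By Lemma~\ref{triangular}, the matrix of coefficients of
the $\mu_\sigma$ in the $p_\tau$ is triangular with a non-zero diagonal, once
the words are ordered by height. Therefore
\begin{equation}\label{graded}
\text{the elements $p_\tau$ with $|\tau|=n$ form a basis of
$\Sy^n(\q_K)^{\q_M}$ whenever $M\ge n$.}
\end{equation}
The image in $\Sy^n(\q_K)$ of any $X\in\A_N^M\cap\Un^n(\q_K)$ is invariant. So
there is exactly one linear combination of the $P_{\tau|K}$ with $|\tau|=n$
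whose difference from $X$ lies in $\A_N^M\cap\Un^{n-1}(\q_K)$. Induction on $n$
now gives Theorem~\ref{basis}.\qed

%=====================================================================
\section{Proof of Theorem \ref{main}}

We first supply the three auxiliary statements of Section~1. Their proofs make
no use of Section~2.

\begin{proof}[Proof of Proposition \ref{rel}]
Reversing the signs of all summation indices in \eqref{def} gives \eqref{sym}.
Next, the map $E_{kl}\mapsto\sum_h(-1)^{\bh}E_{kh}\otimes E_{hl}$ commutes with
the adjoint action of $\gl_{K|K}$. Indeed, when $E_{ij}$ acts on this sum, the
two terms in which it meets the index $h$ are multiples of $E_{kj}\otimes E_{il}$
with the opposite coefficients $-(-1)^{\bi+(\bi+\bj)(\bk+\bi)}$ and
$(-1)^{\bj+(\bi+\bj)(\bk+\bj)}$. Iterate this map, apply the $\q_K$-equivariant
map $E_{kl}\mapsto F_{kl}$ to each tensor factor, and multiply. We find that
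$E_{kl}\mapsto F^{(n)}_{kl}$ is a homomorphism of $\q_K$-modules
$\gl_{K|K}\to\Un(\q_K)$. The identity matrix commutes with $\q_K$, and $E_{kl}$
with $|k|,|l|\le N$ commutes with $\q_M$. This proves the last sentence of the
proposition.

Applying the same homomorphism to $[F_{gh},E_{kl}]$ and using \eqref{sym}, we get
\begin{equation}\label{cov}
[F_{gh},F^{(n)}_{kl}]=\delta_{kh}F^{(n)}_{gl}
-(-1)^{(\bg+\bh)(\bk+\bl)}\delta_{gl}F^{(n)}_{kh}
+(-1)^{n-1}\{k,l\to-k,-l\},
\end{equation}
where the braces stand for the first two terms with $k,l$ replaced by $-k,-l$.
By our convention on $F^{(0)}_{ij}$, for all $p,q\ge0$ we have
\begin{equation}\label{mult}
\sum_h(-1)^{\bh}F^{(p)}_{ih}F^{(q)}_{hj}=F^{(p+q)}_{ij}.
\end{equation}
The Leibniz rule gives
\[
[F^{(m)}_{ij},F^{(n)}_{kl}]=\sum_{p+q=m-1}\ \sum_{g,h}
(-1)^{\bg+\bh+(\bh+\bj)(\bk+\bl)}
F^{(p)}_{ig}\,[F_{gh},F^{(n)}_{kl}]\,F^{(q)}_{hj}.
\]
Substitute \eqref{cov} and sum over $g,h$ by \eqref{mult}. The first two terms
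of \eqref{cov} contribute
\[
(-1)^{\bj\bk+\bj\bl+\bk\bl}\sum_{p+q=m-1}
\bigl(F^{(p+n)}_{il}F^{(q)}_{kj}-F^{(p)}_{il}F^{(n+q)}_{kj}\bigr)=R^{mn}_{ijkl}.
\]
Hence the remaining terms contribute $(-1)^{n-1}R^{mn}_{i,j,-k,-l}$.
\end{proof}

For comparison with \cite{NS}, put $s=m+n-1$,
$\zeta=(-1)^{(\bi+\bj)(\bk+\bl)}$ and $\theta=(-1)^{\bj\bk+\bj\bl+\bk\bl}$. The
summands of \eqref{R} with $r\ge n$ cancel under $r\mapsto s-r$. If we separate
the summands with $r=0$ and use \eqref{sym}, the right hand side of \eqref{com}
becomes
\begin{equation}\label{long}
\begin{split}
&\delta_{kj}F^{(s)}_{il}-\zeta\,\delta_{il}F^{(s)}_{kj}
+(-1)^{m-1}\bigl(\delta_{-k,j}F^{(s)}_{-i,l}
-\zeta\,\delta_{i,-l}F^{(s)}_{k,-j}\bigr)\\
&\quad+\theta\sum_{r=1}^{\min(m,n)-1}
\bigl(F^{(s-r)}_{il}F^{(r)}_{kj}-F^{(r)}_{il}F^{(s-r)}_{kj}\bigr)\\
&\quad+\theta\sum_{r=1}^{\min(m,n)-1}(-1)^{\bk+\bl+m+r}
\bigl(F^{(s-r)}_{-i,l}F^{(r)}_{-k,j}-F^{(r)}_{i,-l}F^{(s-r)}_{k,-j}\bigr).
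\end{split}
\end{equation}
This is the expression in \cite[Theorem 1.5]{NS}.

\begin{proof}[Proof of Lemma \ref{proj}]
Put $\J=\sum_i\Un(\q_K)F_{iK}$. Arrange the basis elements $F_{ij}$ of $\q_K$ in
four consecutive groups:
\[
(1)\ F_{Kj},\ |j|<K;\qquad(2)\ F_{K,\pm K};\qquad
(3)\ \text{those in }\q_{K-1};\qquad(4)\ F_{iK},\ |i|<K.
\]
Groups 1 and 2 together span a subalgebra normalized by $\q_{K-1}$, and so do
groups 2 and 4. Group 2 supercommutes with group 3. By the
Poincar\'e--Birkhoff--Witt theorem, $\I$ is spanned by the ordered monomials
with a factor from group 1 or 2, and $\J$ by those with a factor from group 2
or 4. Hence
\begin{equation}\label{HC}
\Un(\q_K)=\Un(\q_{K-1})\oplus(\I+\J).
\end{equation}
The projection $\alpha$ onto the first summand respects the filtration and the
parity. It commutes with $\ad\q_{K-1}$, so it maps $\A_N^M$ to $\A_N^{M-1}$.

Any $X\in\A_N^M$ commutes with $F_{KK}$, so each of its ordered monomials has
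equally many factors from groups 1 and 4. Therefore $X-\alpha(X)\in\I\cap\J$,
and $\alpha_M$ is the restriction of $\alpha$. It is multiplicative, because for
$X,X'\in\A_N^M$
\[
XX'-\alpha(X)\alpha(X')=(X-\alpha(X))X'+\alpha(X)(X'-\alpha(X'))\in\I+\J.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{compat}]
We compute modulo $\I$. By \eqref{def} we have $F^{(n)}_{kj|K}\equiv0$ whenever
$|k|=K$ and $n\ge1$. So both assertions will follow if
$F^{(n)}_{ij|K}\equiv F^{(n)}_{ij|K-1}$ for all $|i|,|j|<K$. This is clear for
$n=1$. Assume it for $n$, and write
$F^{(n+1)}_{ij|K}=\sum_k(-1)^{\bk}F_{ik}F^{(n)}_{kj|K}$. Since
$\q_{K-1}\I\subset\I$, the terms with $|k|<K$ give $F^{(n+1)}_{ij|K-1}$ modulo
$\I$. For $k=\pm K$ the relation \eqref{cov} gives
\[
F_{ik}F^{(n)}_{kj|K}\equiv[F_{ik},F^{(n)}_{kj|K}]\equiv F^{(n)}_{ij|K}\,,
\]
so these two terms cancel because of the sign $(-1)^{\bk}$.
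\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a word $\tau$ let $P_\tau=(P_{\tau|N+M})_{M\ge0}$ be the corresponding
product in $\A_N$. These products are linearly independent by
Theorem~\ref{basis}. Take any $(Z_M)\in\A_N$, with degrees bounded by $n$. For
$M\ge n$ the same theorem expresses $Z_M$ uniquely through the $P_{\tau|N+M}$
with $|\tau|\le n$. By Proposition~\ref{compat} the coefficients do not depend
on $M$. Hence the $P_\tau$ form a basis of $\A_N$. As the $C^{(n)}$ are central
by Proposition~\ref{rel}, this proves (a) and (b).

Let $\widetilde\A$ be the algebra presented by the generators and relations in
(c). By Proposition~\ref{rel} it maps onto $\A_N$. By \eqref{sym} it is
generated by the symbols \eqref{symb}. The right hand side of \eqref{com} has
weight $m+n-1$. So modulo products of smaller weight, any two symbols
supercommute and the square of an odd symbol vanishes. By induction on the
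weight, $\widetilde\A$ is spanned by the words. Their images $P_\tau$ are
linearly independent, so the map $\widetilde\A\to\A_N$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{anti}]
By Theorem~\ref{main}, the relations \eqref{sym} and \eqref{com} define $\B_N$.
We regard $\omega$ as an anti-isomorphism of free algebras and compare the two
sets of relations. Put $F_{ij}(u)=\sum_{n\ge0}F^{(n)}_{ij}u^{-n}$, so that
$\omega(F_{ij}(u))=(-1)^{\bi}\,T_{ji}(u)$. Then \eqref{sym} corresponds to
$T_{-i,-j}(u)=T_{ij}(-u)$.

The sum \eqref{R} vanishes if $m=0$ or $n=0$, and in
$R^{m+1,n}_{ijkl}-R^{m,n+1}_{ijkl}$ only the summand with $r=m$ survives. Hence
\[
R_{ijkl}(u,v):=\sum_{m,n\ge1}R^{mn}_{ijkl}\,u^{-m}v^{-n}
=(-1)^{\bj\bk+\bj\bl+\bk\bl}\,
\frac{F_{il}(v)F_{kj}(u)-F_{il}(u)F_{kj}(v)}{u-v}\,.
\]
After renaming the indices, the relations \eqref{com} therefore read
\begin{equation}\label{ser}
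[F_{lk}(v),F_{ji}(u)]=R_{lkji}(v,u)-R_{l,k,-j,-i}(v,-u).
\end{equation}
Apply $\omega$ and multiply by $\kappa=(-1)^{\bj+\bl+\bj\bk+\bj\bl+\bk\bl}$. The
left hand side becomes that of \eqref{yang}, and $R_{lkji}(v,u)$ becomes the
first fraction in \eqref{yang}. Replacing $i,j,u$ by $-i,-j,-u$ multiplies
$\kappa$ by $-(-1)^{\bk+\bl}$, and turns the first fraction into minus the
second. So $-R_{l,k,-j,-i}(v,-u)$ becomes the second line of \eqref{yang}. Thus
\eqref{ser} corresponds exactly to \eqref{yang}.
\end{proof}

%=====================================================================
\section{Proof of Theorem \ref{finite}}

Let $K=N+M$ with any $M\ge0$. Let $\rho:\Sy(\q_{K+1})\to\Sy(\q_K)$ be the
homomorphism which sets to zero all variables with an index $K+1$. It takes each
element $p_\tau$ to the element of the same name.

\begin{proposition}\label{lift}
Every $f\in\Sy^n(\q_K)^{\q_M}$ lies in
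$\rho\bigl(\Sy^n(\q_{K+1})^{\q_{M+1}}\bigr)$.
\end{proposition}

\begin{proof}
We may assume that $f$ has a definite parity $d$. Consider the spaces
\[
W'=(\CC^{K|K})^{\otimes n}\ \subset\ W=(\CC^{K+1|K+1})^{\otimes n}.
\]
Give $W$ the Hermitian form for which the standard tensor basis is orthonormal,
and let $\pi:W\to W'$ be the orthogonal projection. Identify $\End W$ with
$(\gl_{K+1|K+1})^{\otimes n}$. The map
\[
\varphi:\End W\to\Sy^n(\q_{K+1}),\qquad
E_{i_1j_1}\otimes\dots\otimes E_{i_nj_n}\mapsto F_{i_1j_1}\cdots F_{i_nj_n}
\]
is $\q_{K+1}$-equivariant. If $\varphi':\End W'\to\Sy^n(\q_K)$ is defined in the
same way, then $\rho\,\varphi(L)=\varphi'(\pi L|_{W'})$. Symmetrization
$\Sy^n(\q_K)\to\q_K^{\otimes n}\subset\End W'$, divided by $2^n$, is an
equivariant right inverse of $\varphi'$. So $f=\varphi'(L')$ for an operator
$L'$ of parity $d$ which supercommutes with $\q_M$. It is enough to extend $L'$
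to an operator $L$ on $W$ which supercommutes with $\q_{M+1}$.

Put $\Un=\Un(\q_{M+1})$. The adjoint of the operator $F_{ij}$ on $W$ is $F_{ji}$,
so the image of $\Un$ in $\End W$ is closed under taking adjoints. Use the
decomposition \eqref{HC} with $K+1$ in place of $K$. Its projection $\alpha$
maps $\Un$ to $\Un(\q_M)$. Since $\J W'=0$ and $\pi\,\I\,W=0$, we have
$\pi Xw=\alpha(X)w$ for $X\in\Un$ and $w\in W'$. Let $X\mapsto\widetilde X$ be
the automorphism of $\Un$ which multiplies odd elements by $(-1)^d$. Then
\begin{equation}\label{inter}
\pi\widetilde XL'w=\alpha(\widetilde X)L'w=L'\alpha(X)w=L'\pi Xw.
\end{equation}
Define $L$ on the submodule $\Un W'$ by
\[
L\Bigl(\sum_sX_sw_s\Bigr)=\sum_s\widetilde X_sL'w_s
\qquad(X_s\in\Un,\ w_s\in W').
\]
To see that this is well defined, suppose that $\sum_sX_sw_s=0$, and call the
right hand side $y$. By \eqref{inter} we have $\pi\widetilde Xy=0$ for all
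$X\in\Un$. Taking adjoints, $y$ is orthogonal to $\Un W'$. As $y\in\Un W'$, we
get $y=0$. The orthogonal complement of $\Un W'$ is also a $\ZZ_2$-graded
submodule, and on it we put $L=0$. Then $L$ has parity $d$, extends $L'$, and
satisfies $LX=\widetilde XL$ for all $X\in\Un$.
\end{proof}

By \eqref{graded}, the $p_\tau$ with $|\tau|=n$ span $\Sy^n(\q_{N+M})^{\q_M}$
when $M\ge n$. By Proposition~\ref{lift} and descending induction on $M$, they
do so for all $M\ge0$. Induction on the filtration degree, as at the end of
Section~2, shows that the $P_{\tau|N+M}$ span $\A_N^M$. The surjectivity of
$\alpha_M$ now follows from Proposition~\ref{compat}. The statement about the
centre is the case $N=0$.\qed

%=====================================================================
\end{document}
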